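\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\biboptions{square}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Upward truncated variation of Brownian motion with drift -- a short derivation of its double Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\L ochowski found the Laplace transform in time of the moment-generating function of the upward truncated variation of Brownian motion with drift. We give a short proof of his formula.

Separating the last term of the sums which define the upward truncated variation shows that it is a running maximum. One martingale then gives its distribution at an independent exponential time. This yields the formula, for all complex arguments for which it was asserted and the transform exists, together with the finiteness of all exponential moments.

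As an application we obtain the Laplace transforms of the moments of all orders.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $B$ be a standard Brownian motion. We fix a real $\mu$ and $c>0$, and write $W_t=B_t+\mu t$ and $(x)_+=\max\{x,0\}$.

The paths of $W$ have infinite variation on every interval. In \cite{L2008} \L ochowski obtained a finite quantity, the \emph{truncated variation}, by reducing the size of each increment by $c$:
\[
TV_\mu^c[0,T]:=\sup_n\ \sup_{0\le t_1<\dots<t_n\le T}\ \sum_{i=1}^{n-1}\left(|W_{t_{i+1}}-W_{t_i}|-c\right)_+ .
\]
In \cite{L2011} he introduced the \emph{upward truncated variation}
\[
UTV_\mu^c[0,T]:=\sup_n\ \sup_{0\le t_1<s_1<\dots<t_n<s_n\le T}\ \sum_{i=1}^{n}\left(W_{s_i}-W_{t_i}-c\right)_+
\]
and the \emph{downward truncated variation} $DTV_\mu^c[0,T]$, which is the same functional of $-W$. Results for the latter follow by changing the sign of $\mu$. Put
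\[
L(\lambda,T):=\mathbf{E}\exp\left(\lambda\, UTV_\mu^c[0,T]\right),\qquad
M(\lambda,\nu):=\int_0^\infty e^{\nu t}L(\lambda,t)\,dt,
\]
where, as in \cite{L2011}, $M$ is defined for those complex pairs for which the integral exists. The main theorem of \cite{L2011} (Theorem 6 of the arXiv version) is a closed formula for $M(\lambda,\nu)$ when $\Re\nu<0$. We prove it as Theorem \ref{main} below.

The original proof starts with a separate estimate of exponential moments. It then cuts the path at the first drawdown of size $c$, derives a renewal equation, and solves it with the help of formulas of Hadjiliadis and Zhang and of Taylor for drawdown and drawup times. The corresponding transform for $TV_\mu^c$ is studied in \cite{Lapprox} and \cite{L2016}.

Later work offers a second route. Truncated variations were identified with the regulators of a two-sided Skorokhod problem by Mi\l o\'s \cite{Milos} and by Ghomrasni and \L ochowski \cite{GL}; see also \cite{Schertzer} for the link between this problem and trimmed trees. For Brownian motion such regulators are classically studied by stochastic calculus (\cite{Harrison}, \cite{Williams}), and for $\mu=0$ their double Laplace transform is computed in \cite{FKZ}. On this route most of the work lies in the identification. In \cite{Lapprox} and \cite{GL} a path is constructed piece by piece between alternating drawup and drawdown times, and is then shown to realize the suprema above. Its starting point depends on the future of $W$.

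The link with reflection and the martingale method which we use come from these works. Our contribution is to make the construction unnecessary. We write the reflected process, adapted and started at $0$, by one formula in terms of $UTV_\mu^c$, and read its properties from the definition of $UTV_\mu^c$. The step which allows this is a continuous-time form of the folklore dynamic programming recursion for trading a stock with a transaction fee. We need no drawdown times, no Markov property, and no existence or uniqueness theorem for the Skorokhod problem. The only probabilistic tools are It\^o's formula and optional stopping.

The paper is arranged as follows. The second section contains the pathwise lemma and the third completes the proof. The fourth section lists some consequences, and the last one explains the lemma in terms of trading.

\section{Upward truncated variation as a running maximum}

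Let us write $V_t:=UTV_\mu^c[0,t]$, with $V_0=0$. We have
\begin{equation}
V_t=\sup\left\{\sum_{i=1}^n\left(W_{s_i}-W_{t_i}-c\right):\ n\ge0,\ 0\le t_1\le s_1\le\dots\le t_n\le s_n\le t\right\},
\label{def}
\end{equation}
the empty sum being $0$. Indeed, taking positive parts amounts to discarding the intervals $[t_i,s_i]$ with non-positive terms, and merging two intervals with a common endpoint increases the sum by $c$.

\begin{lemma}\label{path}
The process $V$ is finite, continuous and non-decreasing. Let
\[
K_t:=\max_{0\le r\le t}\left(V_r-W_r\right),\qquad X_t:=W_t+K_t-V_t .
\]
Then $X_0=0$ and $0\le X\le c$. Moreover, $K$ is constant near every $t$ with $X_t>0$, and $V$ is constant near every $t$ with $X_t<c$.
\end{lemma}

\begin{proof}
Suppose that the oscillation of $W$ on $[t,u]$ is at most $\varepsilon\le c$, and take a sum in (\ref{def}) for $V_u$. The intervals contained in $[t,u]$ give non-positive terms and may be discarded. At most one other interval ends after $t$, and cutting it at $t$ costs at most $\varepsilon$. Hence $V_t\le V_u\le V_t+\varepsilon$. Since $W$ is uniformly continuous on bounded intervals, the first assertion follows.

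If the last interval in (\ref{def}) is $[r,s]$, then the supremum over the preceding intervals is $V_r$. Therefore
\begin{equation}
V_t=\max_{0\le r\le s\le t}\left(V_r+W_s-W_r-c\right)_+=\max_{0\le s\le t}\left(W_s+K_s-c\right)_+ .
\label{rec}
\end{equation}
Thus $K$ is the running maximum of $V-W$, and $V$ is the running maximum, started from $0$, of $W+K-c$. The gaps between these maxima and the current values are
\[
K_t-(V_t-W_t)=X_t\qquad\text{and}\qquad V_t-(W_t+K_t-c)=c-X_t .
\]
For a continuous function such a gap is non-negative, and the running maximum is constant near any point at which the gap is positive.
\end{proof}

By continuity of $W$ the supremum in (\ref{def}) may be taken over rational times. So $V$, $K$ and $X$ are adapted to the usual augmented filtration of $B$, and $X$ is a continuous semimartingale.

\section{Calculation of the Laplace transform}

For $\Re\nu<0$ let $U=U_\mu(\nu):=\sqrt{\mu^2-2\nu}$, with $\Re U>0$. The solution of
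\begin{equation}
\tfrac12f''+\mu f'+\nu f=0,\qquad f(0)=1,\qquad f'(0)=0,
\label{ode}
\end{equation}
and its derivative are
\begin{equation}
f_\nu(x)=e^{-\mu x}\left(\cosh(xU)+\frac{\mu}{U}\sinh(xU)\right),\qquad
f_\nu'(x)=-\frac{2\nu}{U}e^{-\mu x}\sinh(xU).
\label{f}
\end{equation}
For real $\nu<0$ the function $f_\nu$ is increasing on $[0,c]$, and we put
\[
\theta(\nu):=\frac{f_\nu'(c)}{f_\nu(c)}=\frac{U^2-\mu^2}{U\coth(cU)+\mu}>0 .
\]
Notice that $\theta(\nu)\to\infty$ as $\nu\to-\infty$.

\begin{lemma}\label{law}
Let $\nu<0$ and let $S$ be independent of $B$, with $\mathbf{P}(S>t)=e^{\nu t}$ for $t\ge0$. Then
\[
\mathbf{P}(V_S>x)=\frac{e^{-\theta(\nu)x}}{f_\nu(c)},\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
Write $f=f_\nu$, $\theta=\theta(\nu)$ and $Z_t:=e^{\nu t+\theta V_t}f(X_t)$. Since $dX=dB+\mu\,dt+dK-dV$, It\^o's formula gives
\begin{align*}
e^{-\nu t-\theta V_t}\,dZ_t={}&f'(X_t)\,dB_t+\left(\tfrac12f''+\mu f'+\nu f\right)(X_t)\,dt\\
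&+f'(X_t)\,dK_t+\left(\theta f-f'\right)(X_t)\,dV_t .
\end{align*}
By Lemma \ref{path}, $dK$ is carried by $\{X=0\}$ and $dV$ by $\{X=c\}$. So the last three terms vanish, by (\ref{ode}) and the choice of $\theta$, and $Z$ is a local martingale with $Z_0=1$.

Let $\tau:=\inf\{t:V_t>x\}$. For $t\le\tau$ we have $0\le Z_t\le e^{\nu t+\theta x}f(c)$. Hence $Z_{t\wedge\tau}$ is a bounded martingale, which tends to $0$ on $\{\tau=\infty\}$. On $\{\tau<\infty\}$ we have $V_\tau=x$, and $X_\tau=c$ because $V$ is not constant near $\tau$. Optional stopping yields
\[
1=e^{\theta x}f(c)\,\mathbf{E}\left[e^{\nu\tau};\tau<\infty\right].
\]
The last expectation equals $\mathbf{P}(S>\tau)=\mathbf{P}(V_S>x)$.
\end{proof}

We can now prove \L ochowski's theorem.

\begin{theorem}\label{main}
Let $\lambda$ be any complex number. Then $L(\lambda,T)$ exists for all $T$. The integral $M(\lambda,\nu)$ converges absolutely if $\Re\nu<0$ and $\Re\lambda<\theta(\Re\nu)$, in particular whenever $\Re\nu$ is sufficiently negative. At every $\nu$ with $\Re\nu<0$ at which it converges, even as an improper integral, we have
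\begin{align}
M(\lambda,\nu)&=-\frac1\nu\left(1+\frac{\lambda}{f_\nu'(c)-\lambda f_\nu(c)}\right)\label{short}\\
&=-\frac1\nu-\frac{\lambda e^{\mu c}}{\nu^2}\,
\frac{\mu\sinh(cU)-U\cosh(cU)}{\frac{\lambda U}{\nu}+\sinh(2cU)-2\frac{\lambda+\mu}{U}\sinh^2(cU)},\label{long}
\end{align}
and the denominators are non-zero. These expressions therefore continue $M(\lambda,\cdot)$ meromorphically to the whole half-plane $\Re\nu<0$.
\end{theorem}

\begin{proof}
First let $\nu<0$ be real, with $\theta=\theta(\nu)>\Re\lambda$. By Lemma \ref{law}, $e^{\lambda V_S}$ is integrable, that is,
\[
\int_0^\infty e^{\nu t}\,\mathbf{E}\left|e^{\lambda V_t}\right|dt<\infty .
\]
This gives the absolute convergence. As $\mathbf{E}|e^{\lambda V_t}|$ is monotone in $t$, it also gives the existence of $L(\lambda,T)$ for all $T$. By Fubini's theorem and Lemma \ref{law},
\[
-\nu M(\lambda,\nu)=\mathbf{E}e^{\lambda V_S}
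=1+\lambda\int_0^\infty e^{\lambda x}\,\mathbf{P}(V_S>x)\,dx
=1+\frac{\lambda}{f_\nu(c)(\theta-\lambda)},
\]
which is (\ref{short}).

Now let the integral converge at some complex $\nu_0$ with $\Re\nu_0<0$. As for any Laplace integral, $M(\lambda,\cdot)$ then exists and is holomorphic for $\Re\nu<\Re\nu_0$, and $M(\lambda,\nu_0-\varepsilon)\to M(\lambda,\nu_0)$ as $\varepsilon\downarrow0$. (For an absolutely convergent integral this follows from dominated convergence; for an improper one see \cite[Chapter II]{Widder}.) We have proved the identity
\[
\left(1+\nu M(\lambda,\nu)\right)\left(f_\nu'(c)-\lambda f_\nu(c)\right)=-\lambda
\]
for all sufficiently negative real $\nu$. It extends to $\Re\nu<\Re\nu_0$ by the identity theorem, and to $\nu_0$ by taking the limit. The second factor is non-zero, by the identity itself if $\lambda\ne0$ and by (\ref{f}) if $\lambda=0$. This proves (\ref{short}) at $\nu_0$.

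It remains to pass to (\ref{long}), the form given in \cite{L2011}. Put $A_\pm:=U\cosh(cU)\pm\mu\sinh(cU)$, so that $A_+A_-=U^2-2\nu\sinh^2(cU)$. The last fraction in (\ref{long}) has numerator $-A_-$ and, by (\ref{f}), denominator
\[
\frac{A_-}{\nu U}\left(2\nu\sinh(cU)+\lambda A_+\right)
=-\frac{A_-e^{\mu c}}{\nu}\left(f_\nu'(c)-\lambda f_\nu(c)\right).
\]
So (\ref{long}) equals (\ref{short}) provided that $A_-\neq0$. If $A_-=0$, the non-zero function $h(x):=e^{-\mu x}\sinh(xU)$ satisfies $(e^{2\mu x}h')'=-2\nu e^{2\mu x}h$ and $h(0)=h'(c)=0$. Multiplying by $\bar h$ and integrating by parts, we get $\int_0^ce^{2\mu x}|h'|^2dx=2\nu\int_0^ce^{2\mu x}|h|^2dx$, which is impossible for $\Re\nu<0$.
\end{proof}

\begin{remark}
The requirement that the integral exist, which in \cite{L2011} is part of the definition of $M$, cannot be dropped. By Lemma \ref{law} the integral is infinite for real $\nu<0$ and real $\lambda\ge\theta(\nu)$.
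\end{remark}

\section{Some applications}

\subsection{Laplace transforms of the moments of $UTV_\mu^c[0,T]$}

Lemma \ref{law} gives $\mathbf{E}V_S^n=n!/(f_\nu(c)\theta(\nu)^n)$ for every integer $n\ge1$. Hence, for $\nu<0$,
\[
\int_0^\infty e^{\nu t}\,\mathbf{E}\left(UTV_\mu^c[0,t]\right)^ndt
=\frac{n!\,e^{\mu c}\,U}{2\nu^2\sinh(cU)}\left(\frac{U\coth(cU)+\mu}{-2\nu}\right)^{n-1}.
\]
The cases $n=1$ and $n=2$ are the transforms found in \cite[Section 4]{L2011}.

\subsection{Exponential moments of $TV_\mu^c[0,T]$}

Sorting the increments by sign and applying (\ref{def}) to $W$ and to $-W$, we get $TV_\mu^c[0,T]\le UTV_\mu^c[0,T]+DTV_\mu^c[0,T]$. By Theorem \ref{main} for the drifts $\mu$ and $-\mu$ and the Cauchy--Schwarz inequality, all exponential moments of $TV_\mu^c[0,T]$ are finite. This recovers the result of \cite[Section 2]{L2011}.

\section{Interpretation of the recursion in financial mathematics}

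Following \cite{L2011}, let $e^{W_t}$ be the price of an asset traded with a proportional commission. Say that we start with one unit of cash and keep the fraction $e^{-c}$ of the proceeds of each sale. With hindsight, $e^{V_t}$ is the largest amount of cash, and $e^{K_t}$ the largest number of shares, that we can hold at time $t$. The definition of $K$ optimizes over the time of the last purchase, and (\ref{rec}) optimizes over the time of the last sale. The process $X$ is the logarithm of the ratio of the market values of these two positions. Lemma \ref{path} says that a purchase can improve the best position in shares only when $X=0$, and a sale can improve the best position in cash only when $X=c$.

\begin{thebibliography}{99}

\bibitem{FKZ} M. Forde, R. Kumar, H. Zhang, Large deviations for the boundary local time of doubly reflected Brownian motion, arXiv:1409.1972 (2014).

\bibitem{GL} R. Ghomrasni, R. M. \L ochowski, The play operator, the truncated variation and the generalisation of the Jordan decomposition, arXiv:1311.6405 (2013).

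\bibitem{Harrison} J. M. Harrison, Brownian Motion and Stochastic Flow Systems, Wiley, New York, 1985.

\bibitem{L2008} R. M. \L ochowski, On truncated variation of Brownian motion with drift, Bull. Pol. Acad. Sci. Math. 56 (2008) 267--281.

\bibitem{L2011} R. M. \L ochowski, Truncated variation, upward truncated variation and downward truncated variation of Brownian motion with drift -- their characteristics and applications, Stochastic Process. Appl. 121 (2011) 378--393; arXiv:0912.4533.

\bibitem{Lapprox} R. M. \L ochowski, On pathwise uniform approximation of processes with c\`adl\`ag trajectories by processes with minimal total variation, arXiv:1106.3199 (2011).

\bibitem{L2016} R. M. \L ochowski, On the double Laplace transform of the truncated variation of a Brownian motion with drift, LMS J. Comput. Math. 19 (2016).

\bibitem{Milos} P. Mi\l o\'s, Exact representation of truncated variation of Brownian motion, arXiv:1311.2415 (2013).

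\bibitem{Schertzer} E. Schertzer, Trimming a tree and the two-sided Skorohod reflection, arXiv:1404.4829 (2014).

\bibitem{Widder} D. V. Widder, The Laplace Transform, Princeton University Press, Princeton, 1941.

\bibitem{Williams} R. J. Williams, Asymptotic variance parameters for the boundary local times of reflected Brownian motion on a compact interval, J. Appl. Probab. 29 (1992) 996--1002.

\end{thebibliography}

\end{document}
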